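\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}
\DeclareMathOperator{\mad}{mad}

\begin{document}

\title{Kempe equivalence of colourings of graphs\\ with bounded average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Kempe change in a coloured graph exchanges two colours on one component of the subgraph that they induce. Two colourings are Kempe equivalent if a sequence of such changes leads from one to the other. Bonamy, Bousquet, Feghali and Johnson proved that, for $k\geq 4$, all $k$-colourings of a $k$-regular graph are Kempe equivalent.

We prove that the same conclusion holds for every graph of maximum average degree at most $k+1-O(1/\sqrt{k})$. No bound on the maximum degree is needed. The conclusion fails for graphs of maximum average degree arbitrarily close to $k+1-2/k$, so the threshold is $k+1-o(1)$. The main new tool is a connectedness lemma for systems of constraints, proved using algebraic geometry.
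\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{$k$-colouring} of a graph $G$ assigns a colour from $\{1,\dots,k\}$ to each vertex so that adjacent vertices receive different colours, and $C^k_G$ denotes the set of all $k$-colourings. A component of the subgraph induced by two colours is a \emph{Kempe chain}, and exchanging the two colours on it is a \emph{Kempe change}. Colourings joined by a sequence of Kempe changes are \emph{Kempe equivalent}. We say that $C^k_G$ is a \emph{Kempe class} if any two of its members are Kempe equivalent; this includes the case that it is empty. The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a non-empty subgraph of $G$.

Las Vergnas and Meyniel~\cite{LVM} showed that $C^k_G$ is a Kempe class when $G$ is $(k-1)$-degenerate, and hence when $\mad(G)<k$. Mohar~\cite{Mohar} conjectured that this remains true when $G$ is $k$-regular. For $k=3$, Feghali, Johnson and Paulusma~\cite{FJP} found that the triangular prism is the only connected exception. Bonamy, Bousquet, Feghali and Johnson~\cite{BBFJ} proved the conjecture for all $k\geq4$. Vertices of degree less than $k$ can be deleted one at a time, so their theorem amounts to saying that $\mad(G)\leq k$ suffices. We show that, for large $k$, almost one more unit of density can be allowed.

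\begin{theorem}\label{thm:main}
There is an absolute constant $\Lambda$ with the following property. If $k$ is a positive integer and $G$ is a graph with
\[
\mad(G)\leq k+1-\frac{\Lambda}{\sqrt{k}},
\]
then $C^k_G$ is a Kempe class.
\end{theorem}

We have not tried to optimise $\Lambda$, and the theorem is new only for $k>\Lambda^2$. For large $k$ it covers graphs in which almost every vertex has degree $k+1$, as well as graphs with vertices of arbitrarily large degree. The term $k+1$ is best possible.

\begin{prop}\label{prop:lower}
For every $k\geq3$ and $\varepsilon>0$, there is a graph $G$ with $\mad(G)\leq k+1-2/k+\varepsilon$ such that $C^k_G$ is not a Kempe class.
\end{prop}

The theorem of~\cite{BBFJ} has been strengthened in other directions. Bonamy, Delecroix and Legrand-Duchesne~\cite{BDL} showed that, for fixed $k$, a quadratic number of Kempe changes is enough. Cranston and Mahmoud~\cite{CM} extended it to list colourings. Chakraborty, Feghali and Mahmoud~\cite{CFM} and then Wang~\cite{Wang} treated lists whose sizes equal the degrees, in 4-connected and 3-connected graphs respectively. For ordinary $k$-colourings, these list results allow one to discard certain subgraphs whose vertices all have degree $k$. They say nothing about a graph of minimum degree $k$ whose vertices of degree $k$ are pairwise non-adjacent. We know of no earlier result that holds for all graphs with $\mad(G)\leq k+\varepsilon$, for a fixed $\varepsilon>0$ and all large $k$. We shall also see that Theorem~\ref{thm:main} has no analogue for lists.

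The theorem of~\cite{BBFJ} is a counterpart of Brooks' Theorem. In the same sense, Theorem~\ref{thm:main} is an asymptotic counterpart of a theorem of Kostochka and Yancey~\cite{KY}: for $k\geq3$, a graph with no $k$-colouring has a subgraph with $n$ vertices and at least
\[
\frac{(k+2)(k-1)n-(k+1)(k-2)}{2k}
\]
edges, for some $n\geq1$. We borrow from~\cite{KY} the use of a potential function and the idea of replacing a vertex by a copy of one of its neighbours. Their proof also relies on kernels in digraphs, which produce a colouring but do not connect two given colourings. In place of kernels we use Lemma~\ref{lem:geom}, which deduces the connectedness of a set of solutions from the connectedness of a projective variety.

Section~\ref{sec:pre} contains the basic lemmas and the results that we quote. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:final} gives a corollary and a conjecture. We end this section with the construction, which dilutes the prism using the building block of the extremal graphs in~\cite{KY}.

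\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $F$ be obtained by joining every vertex of the triangular prism to every vertex of $K_{k-3}$. In each $k$-colouring of $F$, any two colour classes induce a connected subgraph, so Kempe changes preserve the partition into colour classes. Two different partitions occur, and so $C^k_F$ is not a Kempe class.

A \emph{link} is a copy of $K_{k+1}$ with one edge deleted, and its \emph{ends} are the ends of that edge. Replace each vertex of $F$ by a long chain of links in which consecutive links share an end. For each edge of $F$, add an edge between an end in each of the two corresponding chains. Do this so that, within a chain, the ends used for different edges are at least $m$ links apart. Call the resulting graph $G$.

In a $k$-colouring of $G$, all ends in a chain have the same colour. Thus each $k$-colouring of $G$ induces one of $F$, and every $k$-colouring of $F$ arises in this way. A Kempe change in $G$ alters the induced colouring by exchanging two colours on a union of Kempe chains. Hence $C^k_G$ is not a Kempe class.

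Let $\rho=k+1-2/k$. A subgraph of a link with $h\geq1$ vertices has at most $\rho(h-1)/2$ edges. Summing over blocks, the same bound holds for every subgraph of $G$ in which no cycle uses an added edge. Any other subgraph has at least $m$ vertices, and becomes one of these on deleting at most $|E(F)|$ edges. So $\mad(G)\leq\rho+2|E(F)|/m$, and we take $m$ large.
\end{proof}

\section{Preliminaries}\label{sec:pre}

From now on, a colouring is a $k$-colouring. We write $N[v]=N(v)\cup\{v\}$. Two vertices $u$ and $v$ are \emph{twins} if $N[u]=N[v]$, and the \emph{cluster} of $v$ consists of $v$ and its twins. Two disjoint sets are \emph{non-adjacent} if no edge joins them. If $\varphi$ colours some of the vertices and $v$ is uncoloured, then $L_\varphi(v)$ is the set of colours that appear on no neighbour of $v$.

Two assignments of colours to the same set are \emph{$\{c,c'\}$-related} if, wherever they differ, one uses $c$ and the other uses $c'$. They are \emph{related} if this holds for some $c$ and $c'$. We shall usually name these two colours 1 and 2. The set on which two related colourings differ is a union of Kempe chains. Therefore two colourings are Kempe equivalent if and only if they are joined by a \emph{path}, by which we mean a sequence of colourings in which consecutive members are related. If $\varphi$ and $\psi$ are $\{1,2\}$-related, then each colour other than 1 and 2 appears on the same vertices in both. In particular, $L_\varphi(v)\setminus\{1,2\}=L_\psi(v)\setminus\{1,2\}$.

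The first three lemmas are variations on arguments from~\cite{LVM} and~\cite{CM}.

\begin{lem}\label{lem:twins}
Let $\varphi$ and $\psi$ be $\{1,2\}$-related colourings of $G[X]$, and let $Z$ be a set of twins disjoint from $X$. If each of $\varphi$ and $\psi$ extends to $X\cup Z$, then they have $\{1,2\}$-related extensions to $X\cup Z$.
\end{lem}

\begin{proof}
The vertices of $Z$ all have the same available colours. Use as many as possible of those other than 1 and 2, in the same way for $\varphi$ and $\psi$. As extensions exist, any vertices left over can be coloured from $\{1,2\}$ in each case.
\end{proof}

Two colourings that differ only at one vertex are related, so we obtain the following.

\begin{lem}\label{lem:lift}
Let $\alpha$ and $\beta$ be colourings of $G$. Suppose that their restrictions to $G-v$ are joined by a path, each member of which extends to $v$. Then $\alpha$ and $\beta$ are joined by a path, each member of which restricts to a member of the first path.
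\end{lem}

Given related partial colourings $\varphi$ and $\psi$, call an uncoloured vertex \emph{slack} if, in each of $\varphi$ and $\psi$, some two of its neighbours have the same colour.

\begin{lem}\label{lem:slack}
Let $\varphi$ and $\psi$ be $\{1,2\}$-related colourings of $G[X]$, and let $Z$ be a set of vertices of degree $k$ disjoint from $X$. Then $\varphi$ and $\psi$ have $\{1,2\}$-related extensions to $X\cup Z$ if either
\begin{enumerate}[\normalfont(a)]
\item $G[Z]$ is connected and contains a slack vertex, or
\item $G[Z]$ is 2-connected and its vertices do not all have the same number of neighbours coloured from $\{1,2\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), colour $Z$ in order of non-increasing distance in $G[Z]$ from the slack vertex. Each vertex sees at most $k-1$ colours when its turn comes, so Lemma~\ref{lem:twins} applies at every step.

For (b), take adjacent $a,a_0\in Z$ such that $a$ has fewer neighbours coloured from $\{1,2\}$ than $a_0$. If $a_0$ has at least three, then it is slack. If it has two, give $a$ a colour from $\{1,2\}$ in each colouring. If it has one, give $a$ the colour of that neighbour in each colouring. In these last two cases $a_0$ becomes slack, and (a) applies to $Z\setminus\{a\}$.
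\end{proof}

A set $H\subseteq V(G)$ is \emph{removable} if any two colourings of $G$ whose restrictions to $G-H$ are Kempe equivalent are themselves Kempe equivalent. By Lemma~\ref{lem:lift}, a vertex of degree less than $k$ is removable. If $H$ is removable in $G$ and $H'$ is removable in $G-H$, then $H\cup H'$ is removable in $G$. To show that $H$ is removable, it is enough to check that
\begin{enumerate}[(R1)]
\item any two colourings of $G$ that agree on $G-H$ are Kempe equivalent, and
\item any two related colourings of $G-H$ have related extensions to $G$.
\end{enumerate}

We quote two results. In the first, an $L$-colouring is a colouring in which each vertex $v$ has a colour from its list $L(v)$.

\begin{lem}[\cite{CM,CFM}]\label{lem:lists}
Let $H$ be a graph that is either complete on at least four vertices or 4-connected, and let $|L(v)|\geq d_H(v)$ for each vertex $v$. Then any two $L$-colourings of $H$ are joined by a path of $L$-colourings.
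\end{lem}

The complete case is part of the Main Theorem of~\cite{CM}, and the other case is Theorem~2 of~\cite{CFM}. Longer lists reduce to lists of size exactly $d_H(v)$ by discarding colours that neither colouring uses at $v$.

\begin{lem}[{\cite[Theorem 2.1]{PTT}}]\label{lem:ptt}
Every graph of minimum degree greater than 17 has a 4-connected induced subgraph $H$ such that at most 17 vertices of $H$, and not all of them, have a neighbour outside $H$.
\end{lem}

The next lemma is essentially contained in~\cite{CM} and~\cite{CFM}.

\begin{lem}\label{lem:4conn}
If a set $H$ of vertices of degree $k$ induces a 4-connected graph that is not complete, then $H$ is removable.
\end{lem}

\begin{proof}
Lemma~\ref{lem:lists} gives (R1). For (R2), let $\varphi$ and $\psi$ be $\{1,2\}$-related colourings of $G-H$. Suppose that some $c\notin\{1,2\}$ lies in $L_\varphi(a)\setminus L_\varphi(a_0)$, where $a,a_0\in H$ are adjacent. Then we colour $a$ with $c$ in both colourings. Otherwise the sets $L_\varphi(v)\setminus\{1,2\}$, $v\in H$, are all equal, and they have size at least 2. In this case we choose an induced path $aa_0a'$ in $G[H]$ and give $a$ and $a'$ the same colour from this set. In both cases $a_0$ becomes slack, the uncoloured vertices induce a connected graph, and Lemma~\ref{lem:slack}(a) applies.
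\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove the connectedness lemma and use it to find removable sets containing vertices of degree greater than $k$. We then take a minimal counterexample to a stronger form of the theorem and count its vertices of degree $k$. Following Reed~\cite{Reed}, we treat vertices with sparse and dense neighbourhoods separately. The count shows that there are too few vertices of degree $k$ to bring the average degree down to $k+1-\Lambda/\sqrt k$.

\subsection{A connectedness lemma}

Let $B$ be a finite non-empty set, and let each $b\in B$ have a list $L(b)\subseteq\{1,\dots,k\}$. An \emph{assignment} $\varphi$ chooses a colour $\varphi(b)\in L(b)$ for each $b$. We consider two kinds of constraint.
\begin{itemize}
\item A \emph{rank constraint} is a pair $(J,S)$, where $J\subseteq B$ is non-empty and $S$ is a set of at least $|J|$ colours. It is satisfied unless $\varphi$ maps $J$ injectively into $S$. Its \emph{scope} is $J$ and its \emph{weight} is $|S|-|J|+1$.
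\item A \emph{clause} is a non-empty set of pairs $(b,c)$, where $b\in B$ and $c$ is a colour. Such a pair is a \emph{witness} for $\varphi$ if $\varphi(b)\neq c$, and the clause is satisfied if it contains a witness. Its scope is the set of elements $b$ that occur in it, and its weight is 1.
\end{itemize}
Given a finite family of constraints, a \emph{solution} is an assignment that satisfies them all. Two solutions are \emph{adjacent} if they are related and every clause contains a pair that is a witness for both. For $I\subseteq B$, let $w(I)$ be the total weight of the constraints whose scope lies in $I$.

\begin{lem}\label{lem:geom}
Suppose that
\[
w(I)<\sum_{b\in I}\bigl(|L(b)|-1\bigr)\qquad\text{for every non-empty } I\subseteq B.
\]
Then a solution exists, and any two solutions are joined by a sequence of solutions in which consecutive members are adjacent.
\end{lem}

The proof works with varieties over $\mathbb C$. Besides the theorem on dimensions of fibres, it uses two standard facts.
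\begin{itemize}
\item A projective morphism is a surjective morphism with connected fibres followed by a finite morphism. This is the Stein factorisation~\cite[III.11.5]{Hartshorne}.
\item On an irreducible projective variety of dimension at least 2, the support of an effective ample divisor is connected. This follows from~\cite[III.7.9]{Hartshorne} applied to the normalisation.
\end{itemize}
The first half of the proof adapts a classical proof of Bertini's irreducibility theorem (see~\cite{Jouanolou}). The second half uses limits under a torus action, in the spirit of~\cite{BB}.

\begin{proof}
Let $P=\prod_{b\in B}\mathbb P(\mathbb C^{L(b)})$. A point $x=(x_b)_{b\in B}$ of $P$ has homogeneous coordinates $x_{b,c}$, where we put $x_{b,c}=0$ if $c\notin L(b)$. Let $X\subseteq P$ be the closed set defined by the following conditions.
\begin{itemize}
\item For each rank constraint $(J,S)$, the $|J|$ vectors $(x_{b,c})_{c\in S}$, $b\in J$, are linearly dependent.
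\item For each clause, the product of $x_{b,c}$ over its pairs $(b,c)$ is zero.
\end{itemize}
We identify an assignment $\varphi$ with the point whose only non-zero coordinates are the $x_{b,\varphi(b)}$. This point lies in $X$ exactly when $\varphi$ is a solution.

\begin{claim}\label{cl:connected}
The set $X$ is non-empty and connected.
\end{claim}

We let the equations vary. Let $M$ be the vector space whose elements $f$ consist of the following data:
\begin{itemize}
\item for each rank constraint $(J,S)$ and each $b\in J$, a linear map $\mathbb C^{L(b)}\to\mathbb C^S$;
\item for each clause, a multihomogeneous form on $P$ whose degree in $x_b$ is the number of pairs of the clause that involve $b$.
\end{itemize}
Let $Y\subseteq P\times M$ be the set of pairs $(x,f)$ such that every form vanishes at $x$ and, for every rank constraint, the images of the vectors $x_b$, $b\in J$, are linearly dependent. Then $X$ is a fibre of the projection $\pi\colon Y\to M$. We show that every fibre is non-empty and connected.

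Fix $x$ and vectors representing it. The values of the maps and forms at $x$ can be prescribed independently. For $1\leq m\leq s$, the $m\times s$ matrices of rank less than $m$ form an irreducible variety of codimension $s-m+1$. So the $f$ with $(x,f)\in Y$ form an irreducible variety of codimension $w(B)$ in $M$. The connected group $\Gamma=\prod_b\mathrm{GL}(\mathbb C^{L(b)})$ acts on $Y$ and is transitive on $P$. Hence $Y$ is irreducible of dimension $\dim M+D$, where $D=\dim P-w(B)$.

Let $Y^\circ$ be the non-empty open subset of $Y$ on which, for each rank constraint, every $|J|-1$ of the $|J|$ images are linearly independent. Put
\[
\Pi=\{(x,x',f): (x,f)\in Y^\circ\text{ and }(x',f)\in Y^\circ\}.
\]
For $I\subseteq B$, let $\Pi_I$ be the part of $\Pi$ on which $\{b:x_b=x'_b\}=I$. The pairs $(x,x')$ of this kind form a set of dimension $2\dim P-\sum_{b\in I}(|L(b)|-1)$. Fix such a pair. Different constraints restrict different coordinates of $f$, and each imposes a condition of codimension at least its weight.

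If the scope of a constraint contains some $b\notin I$, then the codimension is at least twice the weight. For a clause, this is because the values of the form at $x$ and $x'$ can be prescribed independently. For a rank constraint, the images of $x_b$ and $x'_b$ can be prescribed independently of each other and of the other images. By the definition of $Y^\circ$, each must lie in the span of $|J|-1$ other images, a subspace of codimension $|S|-|J|+1$. Consequently
\[
\dim\Pi_I\leq\dim M+2D+w(I)-\sum_{b\in I}\bigl(|L(b)|-1\bigr),
\]
which is less than $\dim M+2D$ when $I\neq\emptyset$.

When $I=\emptyset$, all the values at $x$ and $x'$ can be prescribed independently, and $\Gamma$ is transitive on the pairs $(x,x')$. So, as for $Y$, the set $\Pi_\emptyset$ is an open subset of an irreducible variety of dimension $\dim M+2D$. It follows that $\dim\Pi\leq\dim M+2D$, and that $\Pi$ does not contain two disjoint locally closed sets of dimension $\dim M+2D$.

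Let $e$ be the codimension of the closed set $\pi(Y)$ in $M$. A general fibre over $\pi(Y)$ has pure dimension $D+e$, and $Y^\circ$ is dense in it. Therefore $\dim\Pi\geq(\dim M-e)+2(D+e)$. Thus $e=0$ and $\pi$ is surjective.

Let $Y\to M'\to M$ be the Stein factorisation, and note that $M'$ is irreducible. Split $\Pi$ into a closed and an open set according to whether or not $(x,f)$ and $(x',f)$ have the same image in $M'$. If $M'\to M$ had degree greater than 1, then a general fibre of $\pi$ would be disconnected, and both sets would have dimension $\dim M+2D$. This is impossible. So $M'\to M$ is finite and birational, and it is an isomorphism because $M$ is normal. Hence every fibre of $\pi$ is connected, and the claim is proved.

\smallskip
For $x\in X$ and a linear order $\prec$ of the colours, let $x^\prec$ be the assignment that gives each $b$ the first colour $c$ with $x_{b,c}\neq0$. For $z\in\mathbb C\setminus\{0\}$, multiplying each $x_{b,c}$ by $z^i$, where $i$ is the position of $c$ in the order, preserves $X$. The limit as $z\to0$ is $x^\prec$. So $x^\prec$ is a solution, and in particular solutions exist.

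If two orders differ by exchanging two consecutive colours, then the corresponding solutions are related. They are also adjacent, since each clause contains a pair $(b,c)$ with $x_{b,c}=0$, and this is a witness for every $x^\prec$. Hence all the solutions $x^\prec$ lie in one component, which we denote by $[x]$, of the adjacency graph on solutions. If $x$ is itself a solution, then $[x]$ is the component containing it. By Claim~\ref{cl:connected}, the lemma follows from the next claim with $X'=X$.

\begin{claim}
Let $X'\subseteq X$ be closed, connected and invariant under the action $z\cdot x=(z^cx_{b,c})$ of $\mathbb C\setminus\{0\}$. Then $[x]$ is constant on $X'$.
\end{claim}

We use induction on $\dim X'$. The irreducible components of $X'$ are invariant and $X'$ is connected, so we may assume that $X'$ is irreducible and of positive dimension. Choose $g\in X'$ at which every coordinate that does not vanish identically on $X'$ is non-zero. The limits of $z\cdot g$ as $z\to0$ and $z\to\infty$ are the solutions $g^<$ and $g^>$ given by the usual order and its reverse. They lie in $X'$, and they are distinct because $X'$ is not a single point. Let
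\[
X''=\Bigl\{x\in X':\prod_{b\in B}x_{b,g^<(b)}=0\Bigr\}.
\]
For $x\in X'\setminus X''$ we have $x^<=g^<$, and so $[x]=[g]$. Also $g^>\in X''$ and $[g^>]=[g]$.

If $\dim X'=1$, then $X'$ consists of the orbit of $g$ and its two limits, so $X''=\{g^>\}$. If $\dim X'\geq2$, then $X''$ is the support of an ample divisor and so is connected. It is invariant and of smaller dimension, and by induction $[x]$ is constant on it. In both cases $[x]=[g]$ throughout $X'$.
\end{proof}

\subsection{Removable sets}

Let $B$ be an independent set of $G$, and let $Z$ be a clique of vertices of degree $k$ that is disjoint from $B$. We say that $Z$ is
\begin{itemize}
\item of \emph{type I}, with weight $w(Z)=|Z|$, if its vertices are twins;
\item of \emph{type II}, with weight $w(Z)=1$, if $|Z|\geq4$, each of its vertices has at most one neighbour in $B$, and one of them, the \emph{root}, has none.
\end{itemize}
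The \emph{gain} of $Z$ is the number of edges between $Z$ and $B$ minus $w(Z)$. A clique can be of both types only if it has no neighbour in $B$, and then its gain is negative for either choice.

\begin{lem}\label{lem:gain}
Let $B$ be an independent set, and let $\mathcal Z$ be a family of pairwise disjoint and non-adjacent cliques, each of type I or II. If the total gain of $\mathcal Z$ exceeds $\sum_{b\in B}(d(b)-k+3)$, then some non-empty subset of $B\cup\bigcup\mathcal Z$ is removable.
\end{lem}

\begin{proof}
Deleting vertices from $B$ preserves the types, so we may assume that $B$ and $\mathcal Z$ are minimal subject to the hypothesis. Then $B\neq\emptyset$, and each $Z\in\mathcal Z$ has a non-empty set $J_Z$ of neighbours in $B$. We show that $H=B\cup\bigcup\mathcal Z$ is removable.

For $b\in B$, let $\ell(b)$ be $k$ minus the number of neighbours of $b$ outside $H$. The hypothesis says that $\sum_{b\in B}(\ell(b)-3)>\sum_{Z\in\mathcal Z}w(Z)$. Let $I\subseteq B$ be non-empty. By minimality, the corresponding inequality fails for $B\setminus I$ and the cliques that have a neighbour in $B\setminus I$. Subtracting, we find that
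\begin{equation}\label{eq:hall}
\sum_{Z:\,J_Z\subseteq I}w(Z)<\sum_{b\in I}(\ell(b)-3).
\end{equation}
So Lemma~\ref{lem:geom} applies whenever each $b$ has a list of size at least $\ell(b)-2$, and each $Z$ contributes at most one constraint, with scope $J_Z$ and weight at most $w(Z)$.

\smallskip
\noindent\textbf{Proof of (R1).}
Fix a colouring $\theta$ of $G-H$ and write $L=L_\theta$. Then $|L(b)|\geq\ell(b)$ for $b\in B$. We choose the constraints so that
\begin{enumerate}[(i)]
\item every extension of $\theta$ to $G$ restricts to a solution on $B$, and
\item any two adjacent solutions, together with $\theta$, have related extensions to $G$.
\end{enumerate}
The cliques are non-adjacent, so we can treat them separately.

Let $Z$ be of type I. Its vertices have a common list $S$, with $|S|\geq|Z|+|J_Z|-1$. If the inequality is strict, then every assignment extends to $Z$, and we impose no constraint. Otherwise an assignment extends to $Z$ exactly when it satisfies the rank constraint $(J_Z,S)$, which has weight $|Z|$, and we impose this constraint. In both cases Lemma~\ref{lem:twins} gives (ii) for $Z$.

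Let $Z$ be of type II with root $a_0$. By Lemma~\ref{lem:slack}(a), for (ii) it is enough to make $a_0$ slack by colouring at most one other vertex of $Z$. If $\theta$ repeats a colour on the neighbours of $a_0$, we impose no constraint. Otherwise $|L(a_0)|=|Z|-1$. For $a\in Z$, let $S_a=L(a)\setminus L(a_0)$, and let $d_B(a)\in\{0,1\}$ be the number of neighbours of $a$ in $B$. Then $|S_a|\geq d_B(a)$, and colouring $a$ from $S_a$ makes $a_0$ slack.

Suppose that $|S_a|>d_B(a)$ for some $a$. Then we again impose no constraint. Indeed, each of two $\{1,2\}$-related assignments leaves a colour of $S_a$ available at $a$. Either one colour outside $\{1,2\}$ is available under both, or a colour of $\{1,2\}$ is available under each.

Suppose instead that $|S_a|=d_B(a)$ for all $a\in Z$. We impose the clause consisting of the pairs $(b,c)$ for which $b$ has a neighbour $a\in Z$ with $S_a=\{c\}$. If an assignment has no witness, then all the colours available on $Z$ lie in $L(a_0)$, and $Z$ cannot be coloured. This gives (i). If $(b,c)$ is a witness for two solutions, then we colour the corresponding vertex $a$ with $c$ in both. This gives (ii).

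Any two colourings of $G$ that differ only on one clique $Z$ are Kempe equivalent. For type I they differ by a permutation of the colours available on $Z$, which is a product of transpositions. For type II this is Lemma~\ref{lem:lists}. Hence all extensions of $\theta$ with the same restriction to $B$ are Kempe equivalent. Now (R1) follows from (i), (ii) and Lemma~\ref{lem:geom}.

\smallskip
\noindent\textbf{Proof of (R2).}
Let $\theta$ and $\theta'$ be $\{1,2\}$-related colourings of $G-H$, and write $L^-(v)=L_\theta(v)\setminus\{1,2\}$. We shall extend both by one assignment $\varphi$ on $B$ from the lists $L^-(b)$, which have size at least $\ell(b)-2$. By Lemma~\ref{lem:geom}, it suffices to choose for each $Z$ a constraint on $\varphi$ that guarantees $\{1,2\}$-related extensions to $Z$.

Let $Z$ be of type I, and let $S=L^-(a)$ for $a\in Z$. If $|S|\geq|Z|+|J_Z|$, then enough colours remain for $Z$ whatever $\varphi$ is. Otherwise we require that $\varphi$ does not map $J_Z$ injectively into $S$. This is automatic if $|S|<|J_Z|$, and is a rank constraint of weight at most $|Z|$ if not. It ensures that $\varphi$ uses at most $|J_Z|-1$ colours from each of $L_\theta(a)$ and $L_{\theta'}(a)$, leaving at least $|Z|$ in each. In all cases Lemma~\ref{lem:twins} applies.

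Let $Z$ be of type II with root $a_0$. If $\theta$ repeats a colour outside $\{1,2\}$ on the neighbours of $a_0$, then Lemma~\ref{lem:slack}(a) applies for every $\varphi$. If the vertices of $Z$ do not all have the same number of neighbours coloured from $\{1,2\}$, then Lemma~\ref{lem:slack}(b) applies for every $\varphi$. Assume that neither holds, and let $a\in Z$ have a neighbour $b\in B$. Then $a$ has one neighbour fewer outside $H$ than $a_0$ has, so there is a colour $c_a\in L^-(a)\setminus L^-(a_0)$. We impose the clause consisting of these pairs $(b,c_a)$. A witness allows us to colour the corresponding $a$ with $c_a$ in both colourings. This makes $a_0$ slack, and Lemma~\ref{lem:slack}(a) applies.
\end{proof}

\subsection{A minimal counterexample}

Let $\Lambda$ be a sufficiently large constant. If $k<\Lambda^2$, then the hypothesis of Theorem~\ref{thm:main} gives $\mad(G)<k$, and the result follows by removing vertices of degree less than $k$. So we assume that $k\geq\Lambda^2$; in particular, $k$ is large. The constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ below are absolute and do not depend on $\Lambda$.

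For $W\subseteq Q\subseteq V(G)$, let $e_Q(W)$ be the number of edges with one end in $W$ and the other in $W\cup(V(G)\setminus Q)$. Put
\[
\sigma_Q(W)=\Bigl(k+1-\frac{\Lambda}{\sqrt k}\Bigr)|W|-2e_Q(W).
\]
We call $Q$ \emph{light} if $\sigma_Q(W)\geq-40\sqrt k$ for every $W\subseteq Q$. Under the hypothesis of Theorem~\ref{thm:main}, the set $V(G)$ is light. So the theorem follows from the next proposition.

\begin{prop}\label{prop:light}
In every graph, every light set is removable.
\end{prop}

Suppose that this is false. Choose a counterexample $(G,Q)$ with $|Q|$ minimum, then with $|V(G)|$ minimum, and then with as many pairs of twins as possible. Let $\alpha$ and $\beta$ be colourings of $G$ that are not Kempe equivalent, but whose restrictions to $G-Q$ are.

\begin{lem}\label{lem:minimal}
No non-empty subset of $Q$ is removable, and $\sigma_Q(W)>0$ for every non-empty proper subset $W$ of $Q$.
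\end{lem}

\begin{proof}
Suppose that a non-empty set $H\subseteq Q$ is removable. The set $Q\setminus H$ is light in $G-H$, and so is removable there by minimality. Then $Q$ is removable in $G$, a contradiction.

Suppose that $\sigma_Q(W)\leq0$ for a non-empty proper subset $W$. For $W'\subseteq Q\setminus W$ we have
\[
\sigma_{Q\setminus W}(W')=\sigma_Q(W\cup W')-\sigma_Q(W)\geq-40\sqrt k.
\]
So $Q\setminus W$ is light in $G$, and is removable by minimality. This contradicts the first part.
\end{proof}

In particular, every vertex of $Q$ has degree at least $k$. Let $n=|Q|$, and define the \emph{excess} of $v\in Q$ by
\[
\eta(v)=d(v)-k+|N(v)\setminus Q|\geq0.
\]
The inequality $\sigma_Q(Q)\geq-40\sqrt k$ says that $\sum_{v\in Q}(\eta(v)-1)\leq40\sqrt k-\Lambda n/\sqrt k$. If $n\leq k/2$, then every excess is greater than $k/2$, which is impossible. So $n>k/2$ and
\begin{equation}\label{eq:excess}
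\sum_{v\in Q}(\eta(v)-1)\leq-(\Lambda-80)\frac{n}{\sqrt k}.
\end{equation}
Thus $\sum_{v\in Q}\eta(v)\leq n$. A vertex of $Q$ is \emph{low} if its excess is zero, that is, if it has degree $k$ and all its neighbours are in $Q$. Twins of low vertices are low.

The next lemma adapts an argument of Kostochka and Yancey~\cite{KY}.

\begin{lem}\label{lem:copy}
Let $x$ be low. At most four low neighbours $y$ of $x$ have all of the following properties: $y$ is not a twin of $x$, the cluster of $y$ is no larger than that of $x$, and $|N[y]\setminus N[x]|\leq20\sqrt k$.
\end{lem}

\begin{proof}
Some two neighbours of $x$ are coloured alike by $\alpha$, and some two by $\beta$. Suppose that $y$ has the stated properties and is in neither of these pairs. Then each of $\alpha$ and $\beta$ uses at most $k-2$ colours on $X=N(x)\setminus\{y\}$. Form $G'$ from $G$ by deleting the edges at $y$ and joining $y$ to every vertex of $X\cup\{x\}$. By recolouring $y$, we obtain from $\alpha$ and $\beta$ colourings $\alpha'$ and $\beta'$ of $G'$.

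The vertex $y$ still has degree $k$, and at most $20\sqrt k$ of its edges are new. So $\sigma_Q(Q)$ is unchanged, and every other value of $\sigma_Q$ falls by at most $40\sqrt k$. By Lemma~\ref{lem:minimal}, $Q$ is light in $G'$. Pairs of twins not involving $y$ remain twins, and $y$ has more twins in $G'$ than in $G$. By the choice of $G$, the set $Q$ is removable in $G'$. As $G'-Q=G-Q$, there is a path from $\alpha'$ to $\beta'$.

Restrict this path to $G-\{x,y\}$. Each of its members uses at most $k-2$ colours on $X$. Since $y$ has degree $k-1$ in $G-x$, Lemma~\ref{lem:lift} gives a path between the restrictions of $\alpha$ and $\beta$ to $G-x$, whose members also use at most $k-2$ colours on $X$. Each of these extends to $x$. A second application of Lemma~\ref{lem:lift} shows that $\alpha$ and $\beta$ are Kempe equivalent, a contradiction.
\end{proof}

Let $U$ be the set of vertices of $Q$ of degree at most $2k$. For low $x$, let $U_x=N[x]\cap U$. We call $x$ \emph{exceptional} if
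\[
|N(x)\setminus U|>\sqrt k\qquad\text{or}\qquad\sum_{v\in U_x}\eta(v)>k^{3/2}.
\]
A vertex $v\in Q\setminus U$ has $d(v)\leq2\eta(v)$, so the degrees of these vertices sum to at most $2n$. A vertex of $U$ with positive excess lies in at most $2k$ of the sets $U_x$. Hence there are at most $4n/\sqrt k$ exceptional vertices.

Let $x$ be a low vertex that is not exceptional, and let $\nu(x)$ be the number of non-adjacent pairs in $U_x$. We have $k+1-\sqrt k\leq|U_x|\leq k+1$. So the number of edges with exactly one end in $U_x$ is
\begin{equation}\label{eq:boundary}
\sum_{v\in U_x}d(v)-|U_x|(|U_x|-1)+2\nu(x)\leq3k^{3/2}+2\nu(x).
\end{equation}
We call $x$ \emph{sparse} if $\nu(x)\geq k^{3/2}$, and \emph{dense} otherwise.

\subsection{Sparse vertices}

\begin{prop}\label{prop:sparse}
There are $O(n/\sqrt k)$ sparse vertices.
\end{prop}

\begin{proof}
Every non-empty set $A$ of low vertices contains a non-empty clique $T$ with at most 17 neighbours in $A\setminus T$. If $G[A]$ has a vertex of degree at most 17, take that vertex. Otherwise Lemma~\ref{lem:ptt} gives a 4-connected induced subgraph of $G[A]$, which is complete by Lemmas~\ref{lem:4conn} and~\ref{lem:minimal}. Take its vertices that have no neighbour in the rest of $A$.

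Starting with the set of sparse vertices, repeatedly choose such a clique and discard it together with its neighbours. We obtain a family $\mathcal T$ of pairwise disjoint and non-adjacent cliques of sparse vertices that covers at least $1/18$ of all sparse vertices.

Mark each vertex of $U$ independently with probability $p=1/(10k)$. Let $B$ be the independent set of marked vertices that have no marked neighbour. For $T\in\mathcal T$, let $g(T)$ be the largest gain of a clique of type I or II contained in $T\setminus B$, or 0 if none has positive gain. By Lemmas~\ref{lem:gain} and~\ref{lem:minimal}, we always have $\sum_{T}g(T)\leq\sum_{b\in B}(\eta(b)+3)$. Therefore
\[
\sum_{T\in\mathcal T}\mathbb E\,g(T)\leq4pn=O(n/k).
\]
It remains to show that $\mathbb E\,g(T)=\Omega(|T|/\sqrt k)$ for each $T\in\mathcal T$.

We shall use the following observation. If $R\subseteq U$ has size $O(k)$ and $I\subseteq R$ is an independent set of one or two vertices, then
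\begin{equation}\label{eq:prob}
\Pr(B\cap R=I)=\Omega(p^{|I|}).
\end{equation}
Indeed, it is enough that $I$ is marked and that none of the $O(k)$ other vertices in $R$ or adjacent to $I$ is marked.

Fix $T$, and choose $a_0\in T$ with the largest possible cluster. Let $T_0$ be the intersection of $T$ with that cluster, and let
\[
T_1=\{a\in T:|U_a\setminus U_{a_0}|\geq\sqrt k\}.
\]
Every $a\in T\setminus T_1$ has $|N[a]\setminus N[a_0]|\leq2\sqrt k$. So Lemma~\ref{lem:copy} gives $|T|\leq|T_0|+|T_1|+4\leq5|T_0|+|T_1|$.

If $B\cap U_{a_0}$ is one of the $\nu(a_0)\geq k^{3/2}$ non-adjacent pairs in $U_{a_0}$, then $T_0$ is disjoint from $B$ and is of type I with gain $|T_0|$. These events are disjoint, so by~\eqref{eq:prob},
\begin{equation}\label{eq:T0}
\mathbb E\,g(T)=\Omega(|T_0|k^{3/2}p^2)=\Omega(|T_0|/\sqrt k).
\end{equation}
We must prove the same bound with $T_1$ in place of $T_0$. Let $D=\sum_{a\in T_1}|U_a\setminus U_{a_0}|$, so that $D\geq|T_1|\sqrt k$.

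\smallskip
\noindent\textbf{Case 1:} \emph{$D\geq80k$.}

\smallskip
\noindent For $a\in T_1$ and $b\in U_a\setminus U_{a_0}$, the event $B\cap(U_a\cup U_{a_0})=\{b\}$ has probability at least $p(1-5kp)=p/2$. For each $a$, at most one of these events occurs. Let $r$ be the total number that occur. If $r\geq3$, then $a_0$ and the $r$ corresponding vertices $a$ form a clique of type II with gain $r-1$. So $g(T)\geq r-2$ always, and
\[
\mathbb E\,g(T)\geq pD/2-2\geq pD/4=\Omega(|T_1|/\sqrt k).
\]

\smallskip
\noindent\textbf{Case 2:} \emph{$D<80k$.}

\smallskip
\noindent Let $T_2$ be the set of $a\in T_1$ with $|U_a\setminus U_{a_0}|\leq k/3$, and let $D_2=\sum_{a\in T_2}|U_a\setminus U_{a_0}|$. Then $|T_1\setminus T_2|\leq240$ and $D_2\geq|T_2|\sqrt k$. In view of~\eqref{eq:T0} and $|T_0|\geq1$, it is enough to show that $\mathbb E\,g(T)=\Omega(D_2/k)$. Let $X=\bigcup_{a\in T_2}(U_a\setminus U_{a_0})$ and $R=U_{a_0}\cup X$, and note that $|R|=O(k)$.

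\smallskip
\noindent\textbf{Case 2.1:} \emph{$|X|\leq D_2/4$.}

\smallskip
\noindent Let $m(b)$ be the number of neighbours of $b\in X$ in $T_2$, so that $\sum_{b\in X}m(b)=D_2$. If $B\cap R=\{b\}$, then $g(T)\geq\max\{m(b)-2,0\}$, as in Case~1. By~\eqref{eq:prob},
\[
\mathbb E\,g(T)=\Omega\bigl(p(D_2-2|X|)\bigr)=\Omega(D_2/k).
\]

\smallskip
\noindent\textbf{Case 2.2:} \emph{$|X|>D_2/4$.}

\smallskip
\noindent Let $F$ be the set of non-adjacent pairs that lie in $U_a$ for some $a\in T_2\cup\{a_0\}$. If $B\cap R$ is such a pair, then the corresponding $\{a\}$ is of type I with gain 1. So $\mathbb E\,g(T)=\Omega(p^2|F|)$.

We have $|F|\geq\nu(a_0)\geq k^{3/2}$, so by~\eqref{eq:boundary} at most $5|F|$ edges leave $U_{a_0}$. Each $b\in X$ lies in some $U_a$ with $a\in T_2$, and $|U_a\cap U_{a_0}|\geq k/2$. For every $v\in U_a\cap U_{a_0}$, the pair $\{b,v\}$ is either in $F$ or an edge leaving $U_{a_0}$. Thus $|X|k/2\leq6|F|$. It follows that $|F|\geq D_2k/48$, and again $\mathbb E\,g(T)=\Omega(D_2/k)$.
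\end{proof}

\subsection{Dense vertices}

\begin{prop}\label{prop:dense}
There is a family $\mathcal C$ of at most $2n/k$ pairwise non-adjacent clusters of low vertices that covers all but $O(n/\sqrt k)$ of the dense vertices.
\end{prop}

\begin{proof}
Let $x$ and $y$ be dense. By~\eqref{eq:boundary}, at most $5k^{3/2}$ edges leave $U_x$. A pair with one vertex in $U_x\cap U_y$ and the other in $U_y\setminus U_x$ is either one of these edges or a non-adjacent pair in $U_y$. So
\[
|U_x\cap U_y|\cdot|U_y\setminus U_x|\leq6k^{3/2}.
\]
Call $x$ and $y$ \emph{similar} if $|U_x\cap U_y|\geq k/3$. In that case $|U_y\setminus U_x|\leq18\sqrt k$, and so $|N[y]\setminus N[x]|\leq19\sqrt k$. If they are not similar, then $|U_y\setminus U_x|\geq k/2$, and so $|U_x\cap U_y|\leq12\sqrt k$. As $k$ is large, similarity is an equivalence relation. Each class is a union of clusters.

At most $15\sqrt k$ vertices of $U_x$ have more than $k/3$ neighbours outside $U_x$. Call the other vertices, of which there are at least $k/2$, the \emph{core} of $x$. A vertex in the cores of both $x$ and $y$ has at least $k/3$ neighbours in $U_x\cap U_y$. Hence dissimilar vertices have disjoint cores, and there are at most $2n/k$ classes.

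In each class, choose a largest cluster, and let $x$ be one of its vertices. By Lemma~\ref{lem:copy}, at most four members of the class are adjacent to $x$ without being twins of $x$. A member outside $N[x]$ has at least $k/3$ neighbours in $U_x$, so there are at most $15\sqrt k$ of these. Let $\mathcal C$ consist of the chosen clusters that have more than $12\sqrt k$ vertices. Then $\mathcal C$ misses $O(\sqrt k)$ vertices of each class, and so $O(n/\sqrt k)$ dense vertices in all.

If the clusters of $x$ and $y$ are distinct members of $\mathcal C$ and are adjacent, then both lie in $U_x\cap U_y$. This is impossible, as $x$ and $y$ are not similar.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Proposition~\ref{prop:light}]
For each $Z\in\mathcal C$, take a vertex of $Z$ and choose two of its neighbours that are coloured alike by $\alpha$. These lie in $Q$. They are not in $Z$, since they are non-adjacent, and they are in no other member of $\mathcal C$. For each colour $c$, let $B_c$ be the set of chosen vertices coloured $c$, and let $\mathcal C_c$ be the family of clusters whose chosen pair is coloured $c$.

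The set $B_c$ is independent, and with respect to it each $Z\in\mathcal C_c$ is of type I with gain at least $|Z|$. By Lemmas~\ref{lem:gain} and~\ref{lem:minimal},
\[
\sum_{Z\in\mathcal C_c}|Z|\leq\sum_{b\in B_c}(\eta(b)+3).
\]
Let $A$ be the set of low vertices. The sets $B_c$ are disjoint and contain at most $4n/k$ vertices in total. Summing over $c$, we obtain
\[
\sum_{Z\in\mathcal C}|Z|\leq\sum_{v\in Q\setminus A}(\eta(v)-1)+\frac{16n}{k}.
\]
Every low vertex is exceptional, sparse or dense. By Propositions~\ref{prop:sparse} and~\ref{prop:dense} and the bound on the number of exceptional vertices, $\mathcal C$ covers all but $O(n/\sqrt k)$ of them. Therefore
\[
\sum_{v\in Q}(\eta(v)-1)=\sum_{v\in Q\setminus A}(\eta(v)-1)-|A|\geq-O(n/\sqrt k).
\]
The constant here does not depend on $\Lambda$, so this contradicts~\eqref{eq:excess} when $\Lambda$ is large enough. This proves the proposition, and with it Theorem~\ref{thm:main}.
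\end{proof}

\section{Final Remarks}\label{sec:final}

Kierstead and Kostochka~\cite{KK} extended Brooks' Theorem to graphs in which the sum of the degrees of any two adjacent vertices is bounded. Theorem~\ref{thm:main} gives the corresponding extension of the theorem of~\cite{BBFJ} for large $k$.

\begin{corollary}
Let $k\geq4\Lambda^2$. If $d(u)+d(v)\leq2k+1$ for every edge $uv$ of $G$, then $C^k_G$ is a Kempe class.
\end{corollary}

\begin{proof}
For a subgraph $H$ with $n$ vertices and $m\geq1$ edges, we have $4m^2/n\leq\sum_vd_H(v)^2\leq(2k+1)m$. So $\mad(G)\leq k+\frac12$.
\end{proof}

Unlike the theorem of~\cite{BBFJ}, Theorem~\ref{thm:main} does not extend to lists of size $k$. Let $k\geq3$, and let $S$ be a set of $k$ colours disjoint from $\{1,2,3\}$. Join each vertex of a triangle to every vertex of its own copy of $K_k$, and give the vertices of these copies the list $S$. Give the vertices of the triangle the lists $\{1,2\}$, $\{2,3\}$ and $\{3,1\}$, each padded with $k-2$ colours of $S$. The triangle can then be coloured in exactly two ways, and these are not related. The maximum average degree of this graph is only $k+2/(k+1)$.

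We have not determined the exact threshold for ordinary colourings. Our results place it between $k+1-\Lambda/\sqrt k$ and $k+1-2/k$. The error term arises from Lemma~\ref{lem:copy}, which moves up to $20\sqrt k$ edges at once. Light sets must be allowed a deficit of that order, and in~\eqref{eq:excess} this deficit may have to be absorbed by only about $k$ vertices. We expect that the construction of Proposition~\ref{prop:lower} gives the true value.

\begin{conjecture}
For all sufficiently large $k$, if $\mad(G)\leq k+1-2/k$, then $C^k_G$ is a Kempe class.
\end{conjecture}

\end{document}
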